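# Expansion dynamics of a nonspherical Bose-Einstein condensate: sharp bounds on the aspect ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free expansion of a Thomas-Fermi condensate from a harmonic trap with three arbitrary frequencies. For any two axes with $\omega_1>\omega_2$, we prove that the aspect ratio changes monotonically and is inverted exactly once. The ratio of the two expansion velocities always lies between $(\omega_1/\omega_2)^{0.6056\ldots}$ and $\omega_1/\omega_2$, and both exponents are optimal. For every cigar-shaped trap the lower exponent rises to $0.7010\ldots$, which is the value reached in the spherical limit. We also prove that the three final velocities determine the three trapping frequencies uniquely, and that every positive triple of velocities occurs. Finally, we show that the axially symmetric scaling equations have no algebraic first integral independent of the energy. None of these results assumes a weak or a strong anisotropy.

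## I. Introduction

Most of what is known about a trapped Bose-Einstein condensate (BEC) is read from images taken after free expansion [1]. In the Thomas-Fermi (TF) regime the expansion is a dilatation governed by three coupled scaling equations [2,3]. The cloud expands fastest along the direction in which it was confined most tightly, and the resulting inversion of its aspect ratio is a standard signature of condensation. The same type of motion was studied earlier for ellipsoids of classical gas [4,5].

Analytic results are available in special geometries. Castin and Dum treated a very elongated trap perturbatively [2]. Li *et al.* solved the spherical case with a hypergeometric function, observed the isotropic expansion, and obtained the interaction energy from the final velocity [6]. They pointed to the coupling of the equations as the obstacle for other traps. Anisotropic solutions are known for a scale-invariant gas, which has additional integrals of motion [7–9], but a three-dimensional BEC is not scale invariant. Sideris studied the linear spreading and the asymptotic shapes of general gas ellipsoids [10]. Recent work extends the scaling method to rotating traps [11] and to arbitrary interaction strengths [12,13], and applies it to parameter estimation and arrival times [14,15]. For a general trap, these works rely on numerical integration. To our knowledge, sharp bounds linking the final shape to an arbitrary trap have not been given, nor has it been shown that the expansion determines the trap.

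In this paper we settle both questions. Let $R_l(t)$ be the TF radii and $v_l=\dot R_l(\infty)$ the final velocities. For any two axes with $\omega_1>\omega_2$, any third frequency $\omega_3$, and all times $0<t\le\infty$, we prove

$$
\Big(\frac{\omega_1}{\omega_2}\Big)^{p_2}<\frac{\dot R_1}{\dot R_2}<\frac{\omega_1}{\omega_2},\qquad p_2=-\cos\frac{\pi}{\sqrt2}\approx0.6057. \tag{1}
$$

If $\omega_3\ge\omega_1$, the lower bound improves to

$$
\frac{\dot R_1}{\dot R_2}>\max\Big\{\Big(\frac{\omega_1}{\omega_2}\Big)^{p_3},\ \frac2\pi\,\frac{\omega_1}{\omega_2}\Big\},\qquad p_3=\frac{\sqrt\pi\,\Gamma(1/3)}{6\,\Gamma(5/6)}\approx0.7011. \tag{2}
$$

None of the constants can be improved. At $t=\infty$ these are bounds on the aspect ratio $R_1/R_2$ itself. The spherical expansion of Ref. [6] turns out to be the extremal case for the exponent in Eq. (2).

Section II introduces the scaling equations. We derive Eq. (1) in Sec. III and Eq. (2) in Sec. IV. In Sec. V we show that the velocities determine the trap, and in Sec. VI we rule out a second algebraic integral. Section VII gives the conclusions.

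## II. Scaling equations of the condensate

After the release, the TF density remains an inverted parabola with radii $R_l(t)=R_l(0)\lambda_l(t)$, where [2,3]

$$
\ddot\lambda_l=\frac{\omega_l^2}{\lambda_l\,\lambda_1\lambda_2\lambda_3},\qquad \lambda_l(0)=1,\quad\dot\lambda_l(0)=0. \tag{3}
$$

All results below are exact statements about Eq. (3). As in Ref. [6], the quantum pressure is neglected.

Let $N$ be the atom number, $m$ the atomic mass and $a_s>0$ the scattering length, and put $K=15\hbar^2Na_s/m^2$. The chemical potential $\mu$ in the trap satisfies $2\mu/m=\omega_l^2R_l(0)^2=K/[R_1(0)R_2(0)R_3(0)]$. Equation (3) is therefore equivalent to

$$
\ddot R_l=\frac{V}{R_l}=-\frac{\partial V}{\partial R_l},\qquad V=\frac{K}{R_1R_2R_3}. \tag{4}
$$

Each $\dot R_l$ increases, and the energy $\frac12\sum_l\dot R_l^2+V$ is conserved. Thus $\dot R_l$ and $R_l/t$ have a common finite limit $v_l>0$, with

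$$
v_1^2+v_2^2+v_3^2=4\mu/m. \tag{5}
$$

We will need the dependence on the initial radii. Locally uniformly in these radii, $R_l$ is bounded below by a positive multiple of $1+t$. The $n$th derivatives of the force along the trajectory are then $O(t^{-4-n})$. By Gronwall's inequality, the first and second derivatives of $R_l(t)$ with respect to the initial radii are $O(1+t)$, and those of $\dot R_l(t)$ converge locally uniformly as $t\to\infty$. In particular, the $v_l$ are twice continuously differentiable functions of the initial radii.

## III. Aspect ratio of the condensate

We label the axes so that $\omega_1>\omega_2$ and write $(x,y,z)=(R_1,R_2,R_3)$. The first two equations are

$$
\ddot x=\frac{w}{x^2y},\qquad \ddot y=\frac{w}{xy^2},\qquad w=\frac Kz=\frac{w(0)}{\lambda_3}. \tag{6}
$$

The third direction enters only through $w$, which does not increase. We allow $\omega_3=0$ in Eq. (3), which corresponds to constant $w$. Define

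$$
A=\ln\frac yx,\qquad B=\ln\frac{\dot x}{\dot y},\qquad L=\dot xy-x\dot y=x\dot y\,(e^{A+B}-1).
$$

Both $A$ and $B$ start from $A_0=\ln(\omega_1/\omega_2)>0$. We abbreviate $C=\cosh A$ and $C_0=\cosh A_0$. From $\dot A=-L/(xy)$ and $\dot L=2w\sinh A/(xy)$ we obtain

$$
\frac{d}{dt}\Big(\frac{L^2}{4w}+C\Big)=-\frac{L^2}{4w}\,\frac{\dot w}{w}\ge0. \tag{7}
$$

For constant $w$ the quantity in parentheses is the Ermakov integral of the planar problem [9,16]. In three dimensions it is no longer conserved, but it is monotone, so that $L^2/4w\ge C_0-C$.

We first show that $L>0$ for all $t>0$. This holds at short times because $\dot L(0)>0$. Suppose that $L$ first returns to zero at $t_1$. Up to that time $A$ decreases. Since $\ddot x=e^A\ddot y$, the ratio $e^B=\int_0^te^A\ddot y\,dt\big/\int_0^t\ddot y\,dt$ is a weighted mean of the earlier values of $e^A$. Hence $A<B<A_0$ on $(0,t_1]$. At $t_1$ we have $B=-A$, and so $|A|<A_0$. Equation (7) then gives $L^2>0$, a contradiction.

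Consequently $A$ decreases strictly for all time, and

$$
|A|<B<A_0,\qquad Y\equiv\frac{L^2}{4w\,(C_0-C)}\ge1. \tag{8}
$$

The limits at $t=\infty$ obey $A_\infty=-B_\infty$. The weighted mean has finite total weight, so $B_\infty<A_0$. This proves the upper bound in Eq. (1).

We now use $A$ as the independent variable. Equation (6) gives $\dot B=-w(x\dot x-y\dot y)/(x^2y^2\dot x\dot y)$. Together with the identity $(x\dot x-y\dot y)L=2xy\dot x\dot y(\cosh B-C)$, this yields

$$
\frac{dB}{dA}=\frac{\cosh B-C}{2Y(C_0-C)}>0. \tag{9}
$$

Thus $B$ also decreases, and it suffices to prove the lower bounds at $t=\infty$.

Put $a=A/A_0$ and $b=B/A_0$, so that $|a|<b<1$. The function $r\mapsto\cosh(A_0\sqrt r)$ is increasing and strictly convex, as its power series shows. Comparing its chords over $[a^2,b^2]$ and $[a^2,1]$, we get

$$
\frac{db}{da}<\frac{b^2-a^2}{2Y(1-a^2)}. \tag{10}
$$

The anisotropy $A_0$ no longer appears explicitly. Let $T=\sqrt{2(1-a^2)}/(a+b)$. Using Eq. (10) and $Y\ge1$,

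$$
-\frac{dT}{da}<\frac{1}{\sqrt{2(1-a^2)}}\Big[\frac{2a}{a+b}+T^2+\frac{b-a}{a+b}\Big]=\frac{1+T^2}{\sqrt{2(1-a^2)}}.
$$

At the release $T=0$. At long times $a+b\to0$ while $|a_\infty|<1$, so $T\to\infty$. Integration gives

$$
\frac\pi2<\frac{1}{\sqrt2}\arccos a_\infty,\qquad\text{that is,}\qquad b_\infty=-a_\infty>p_2 .
$$

This completes the proof of Eq. (1). Since $A$ falls strictly from $A_0>0$ to a negative limit, the aspect ratio passes through unity exactly once. We used only that $w$ is positive and nonincreasing, so Eq. (1) also holds if $a_s$ is lowered during the expansion and stays positive.

We can go further and find the exact range of $v_1/v_2$ for each value of $\omega_1/\omega_2$. Define

$$
\sigma_\pm=\frac{B\pm A}{2},\qquad k=\frac{\cosh\sigma_-}{\sinh\sigma_+},\qquad g=\sqrt{1-\frac C{C_0}} .
$$

We have $\partial_Ak=-\cosh B/(2\sinh^2\sigma_+)$, $\partial_Bk=-C/(2\sinh^2\sigma_+)$ and $1+k^2=C\cosh B/\sinh^2\sigma_+$. Also $1-k\sinh A=C\sinh\sigma_-/\sinh\sigma_+>0$. Equation (9) then becomes

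$$
-\frac{dk}{dA}=\frac{1+k^2}{2C}+\frac{1-k\sinh A}{2Y(C_0-C)} .
$$

With $-dg/dA=g\sinh A/[2(C_0-C)]$ and $Y\ge1$, it follows that

$$
-\frac{d}{dA}\arctan(gk)\le\frac1{2Cg}.
$$

Equality holds for $\omega_3=0$, where $Y=1$. The inequality is strict for $\omega_3>0$. The product $gk$ runs from $0$ to $\infty$, so for $\omega_3>0$ we obtain $B_\infty>B_*$, where

$$
\int_{-B_*}^{A_0}\frac{dA}{\cosh A\,\sqrt{1-\cosh A/\cosh A_0}}=\pi. \tag{11}
$$

The value $B_*$ is approached as $\omega_3\to0$. Indeed, the solution of Eq. (3) converges on bounded time intervals, and $\ddot\lambda_1,\ddot\lambda_2=O(t^{-3})$ uniformly. For $A_0\to0$, Eq. (11) reduces to $\sqrt2\arccos(-B_*/A_0)=\pi$. Hence $B_*/A_0\to p_2$, and the exponent $p_2$ is optimal.

The upper bound is approached as $\omega_3\to\infty$. To see this, fix $\delta>0$, define $t_1$ by $\lambda_1(t_1)=1+\delta$, and put $M=\lambda_3(t_1)$. For $t\le t_1$ we have $1\le\lambda_2\le\lambda_1\le1+\delta$. Equation (3) gives $t_1^2\ge2\delta/\omega_1^2$ and $M^3\ge\omega_3^2t_1^2/[2(1+\delta)^2]$, so $M\to\infty$. By convexity, $\lambda_3\le1+(M-1)t/t_1$ on $[0,t_1]$, and $t_1\dot\lambda_1(t_1)\ge\delta$. Integrating the equation for $\lambda_1$ before and after $t_1$, we find

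$$
\dot\lambda_1(t_1)^2\ge\frac{\omega_1^2\delta}{(1+\delta)^3}\frac{\ln M}{M},\qquad
\dot\lambda_1(\infty)^2-\dot\lambda_1(t_1)^2\le\frac{2\omega_1^2}{M}.
$$

Thus $\dot x(t_1)/v_1\to1$. In the relation $\ddot y=e^{-A}\ddot x$, the factor $e^{-A}$ is at most $(1+\delta)e^{-A_0}$ before $t_1$ and at most $e^{A_0}$ afterwards. Hence $\limsup v_2/v_1\le(1+\delta)e^{-A_0}$ for every $\delta$, as claimed.

By continuity, as $\omega_3$ varies over $(0,\infty)$, the ratio $v_1/v_2$ takes every value in the interval $(e^{B_*},\omega_1/\omega_2)$ and no other value.

## IV. Expansion from cigar-shaped and nearly spherical traps

We now assume $\omega_3\ge\omega_1>\omega_2$. This covers the two weaker axes of a triaxial trap, and the aspect ratio of every cigar-shaped trap. Applying $L>0$ to the axes 3 and 1, or symmetry if $\omega_3=\omega_1$, gives $\dot z/z\ge\dot x/x$. This forces $Y$ to grow.

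Since $-\dot A=(\dot x/x)(1-e^{-A-B})$, Eq. (7) implies

$$
-\frac{dY}{da}\ge-(Y-1)\frac{A_0\sinh A}{C_0-C}+\frac{YA_0}{1-e^{-A-B}} .
$$

Let $\mathcal L(r)=\coth r-1/r$, which lies between 0 and 1 for $r>0$. Then

$$
\frac{A_0\sinh A}{C_0-C}=\frac{2a}{1-a^2}+\frac{A_0}{2}\Big[\mathcal L\Big(\frac{A_0-A}{2}\Big)-\mathcal L\Big(\frac{A_0+A}{2}\Big)\Big]<\frac{2a}{1-a^2}+\frac{A_0}2,
$$

$$
\frac{A_0}{1-e^{-A-B}}=\frac{A_0}{2}\Big[1+\coth\frac{A+B}2\Big]>\frac{1}{a+b}+\frac{A_0}{2}.
$$

The terms proportional to $YA_0$ cancel, leaving

$$
-\frac{dY}{da}>-\frac{2a(Y-1)}{1-a^2}+\frac{Y}{a+b}. \tag{12}
$$

Introduce an increasing time variable $s$ by $ds=-da/(a+b)$, and set $\kappa=2Y(1-a^2)/(a+b)^2$. Let $e_1>0$ and $e_2>0$ be the amounts by which $db/ds$ and $d\ln Y/ds$ exceed the lower bounds given by Eqs. (10) and (12). Direct differentiation gives

$$
\frac{da}{ds}=-(a+b),\qquad \frac{db}{ds}=-\frac{b-a}{\kappa}+e_1,\qquad
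\frac{d\kappa}{ds}=2+3\kappa+\kappa e_2-\frac{2\kappa e_1}{a+b}. \tag{13}
$$

For $e_1=e_2=0$ these equations describe a small deformation of the spherical expansion. We construct a quantity that is conserved in that case and increases in general.

Put $u=2/(2+3\kappa)\in(0,1)$ and

$$
F(u)=\int_0^1\frac{dr}{(1-ur^3)^{3/2}},\qquad \beta=(1-u)F,
$$

$$
\alpha=\Big(1+\frac u2\Big)F-\frac1{\sqrt{1-u}}=\frac u2\int_0^1\frac{(1-r^3)\,dr}{(1-ur^3)^{3/2}} .
$$

The two forms of $\alpha$ agree because $\partial_r[r(1-ur^3)^{-1/2}]=(1+ur^3/2)(1-ur^3)^{-3/2}$. Both $\alpha$ and $\beta$ are positive. From $3uF_u+F=(1-u)^{-3/2}$ and $(2+3\kappa)\partial_\kappa=-3u\,\partial_u$ we get

$$
(2+3\kappa)\,\alpha_\kappa=\alpha-\frac\beta\kappa,\qquad (2+3\kappa)\,\beta_\kappa=\alpha+\frac\beta\kappa .
$$

The function $\Psi=\alpha a+\beta b$ therefore satisfies $(2+3\kappa)\Psi_\kappa=\alpha(a+b)+\beta(b-a)/\kappa>0$. Along Eq. (13),

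$$
\frac{d\Psi}{ds}=\kappa\Psi_\kappa\,e_2+\Big[\beta-\frac{2\kappa\Psi_\kappa}{a+b}\Big]e_1 . \tag{14}
$$

Because $Y\ge1$ and $b<1$, we have $(b-a)/(a+b)\le\kappa/2$. Also $2\kappa/(2+3\kappa)=\frac23(1-u)$. The bracket in Eq. (14) is thus at least

$$
\beta-\frac23(1-u)\Big(\alpha+\frac\beta2\Big)=\frac23\sqrt{1-u}>0,
$$

and $\Psi$ increases strictly.

It remains to evaluate the two limits. At short times Eq. (7) gives $Y=1+O(t^2)$, so $\kappa\to0$ and $u\to1$. Then $\beta\to0$ and

$$
\Psi\to\alpha(1)=\frac12\int_0^1\frac{dr}{\sqrt{1-r^3}}=p_3 .
$$

At long times $\kappa\to\infty$ and $u\to0$, so $\alpha\to0$, $\beta\to1$ and $\Psi\to b_\infty$. Hence $b_\infty>p_3$, which is the first bound in Eq. (2).

For the second bound, write $\ddot x=W/x^3$ with $W=Kx/(yz)$. The function $W$ decreases because $\dot z/z\ge\dot x/x$. In the variable $r=1-x(0)^2/x^2$ we have $d(\dot x^2)/dr=W/x(0)^2$, so $\dot x^2$ is concave in $r$. It equals $0$ at $r=0$ and $v_1^2$ at $r=1$. Hence $\dot x^2\ge v_1^2r$, or $x\le x(0)(1-\dot x^2/v_1^2)^{-1/2}$. Since $y\ddot y=x\ddot x$,

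$$
v_2<\frac1{y(0)}\int_0^{v_1}x\,d\dot x\le\frac\pi2\,\frac{x(0)}{y(0)}\,v_1=\frac\pi2\,\frac{\omega_2}{\omega_1}\,v_1 .
$$

This completes the proof of Eq. (2). For a cigar with $\epsilon=\omega_{\rm axial}/\omega_{\rm radial}<1$, the results combine to

$$
\epsilon<\lim_{t\to\infty}\frac{R_{\rm axial}}{R_{\rm radial}}<\min\Big\{\epsilon^{p_3},\frac{\pi\epsilon}2\Big\}. \tag{15}
$$

The value $\pi\epsilon/2$ is the known asymptotic result for $\epsilon\to0$ [1,2], so the constant is optimal. We now see that it is an upper bound at every $\epsilon<1$.

To show that $p_3$ is optimal, we expand about the sphere. Write $\omega_l=\bar\omega e^{\delta_l}$ with $\sum_l\delta_l=0$, and let $\tau=\bar\omega t$. Let $\bar R\lambda(\tau)$ be the spherical solution of Ref. [6] for the frequency $\bar\omega$. It obeys $\lambda_\tau^2=\frac23(1-\lambda^{-3})$. By the estimates of Sec. II,

$$
R_l(t)=\bar R\,\lambda(\tau)\exp\big[-\delta_lf(\tau)+O(\delta^2)\big]
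$$

uniformly in time. Linearizing Eq. (4) gives $(\lambda^2f_\tau)_\tau=-2f/\lambda^3$, with $f(0)=1$ and $f_\tau(0)=0$. As for other perturbed self-similar expansions [17], this equation is hypergeometric. With $u=\lambda^{-3}$ it reads $u(1-u)f_{uu}+(\frac23-\frac76u)f_u+\frac13f=0$, and the solution even in $\tau$ is

$$
f={}_2F_1\Big(-\frac12,\frac23;\frac12;1-\lambda^{-3}\Big),\qquad f(\infty)=\frac{\Gamma(1/2)\Gamma(1/3)}{\Gamma(-1/6)}=-p_3 . \tag{16}
$$

Thus the exponent $b_\infty$ tends to $p_3$ as a cigar-shaped trap becomes spherical.

As an illustration, the extreme frequencies in Ref. [6] have the central values $2\pi\times79.4$ Hz and $2\pi\times76.5$ Hz. Equation (1) places the corresponding final aspect ratio between 1.022 and 1.038. Equation (16) gives 1.026 to first order.

## V. Trapping frequencies and interaction energy of the condensate

For a spherical cloud, one velocity determines the interaction energy and, if $Na_s$ is known, the trapping frequency. We now prove the general statement. *At fixed $Na_s$, the map $(\omega_1,\omega_2,\omega_3)\mapsto(v_1,v_2,v_3)$ is a diffeomorphism of $(0,\infty)^3$ onto itself.*

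The logarithms of the frequencies and of the initial radii are related by an invertible affine map, so we may use the radii as variables. A variation $\mathbf c\ne0$ of the initial radii evolves as

$$
\ddot{\mathbf J}=-H\mathbf J,\qquad \mathbf J(0)=\mathbf c,\quad\dot{\mathbf J}(0)=0,\qquad H_{ln}=\frac{V(1+\delta_{ln})}{R_lR_n}.
$$

The matrix $H$ is positive definite and has positive entries.

Suppose that the final velocities do not change to first order, so that $\dot{\mathbf J}(\infty)=0$. Since $H=O(t^{-5})$ and $\mathbf J=O(t)$, we have $\dot{\mathbf J}=O(t^{-3})$, and $\mathbf J$ is bounded. Integration by parts gives $\int|\dot{\mathbf J}|^2dt=\int\mathbf J\cdot H\mathbf J\,dt$ and $\int\mathbf c\cdot H\mathbf J\,dt=0$. For $\mathbf h=\mathbf J-\mathbf c$ this implies

$$
Q\equiv\int_0^\infty\big(|\dot{\mathbf h}|^2-\mathbf h\cdot H\mathbf h\big)dt=-\int_0^\infty\mathbf c\cdot H\mathbf c\,dt<0. \tag{17}
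$$

On the other hand, the velocities $U_l=\dot R_l$ satisfy $\ddot{\mathbf U}=-H\mathbf U$ and are positive for $t>0$. Jacobi's classical substitution $h_l=U_l\phi_l$ gives

$$
|\dot{\mathbf h}|^2-\mathbf h\cdot H\mathbf h=\sum_lU_l^2\dot\phi_l^2+\sum_{l<n}H_{ln}U_lU_n(\phi_l-\phi_n)^2+\frac{d}{dt}\sum_l\frac{\dot U_l}{U_l}h_l^2 .
$$

The boundary term vanishes at $t=0$, where $h_l=O(t^2)$ and $U_l$ has a simple zero. It also vanishes at $t=\infty$, where $\dot U_l\to0$ and $U_l\to v_l>0$. Hence $Q\ge0$, contradicting Eq. (17). The Jacobian of the map is therefore nowhere zero.

The map is also proper. Let the velocities range over a compact subset of $(0,\infty)^3$. Equation (1) shows that they are ordered in the same way as the frequencies, and that for $v_1>v_2$

$$
\frac{v_1}{v_2}<\frac{\omega_1}{\omega_2}<\Big(\frac{v_1}{v_2}\Big)^{1/p_2}. \tag{18}
$$

All ratios of initial radii are thus bounded. Equation (5) bounds their product above and away from zero. So the initial radii also range over a compact set. By Hadamard's theorem, a proper $C^1$ map of $\mathbb R^3$ into itself with nonvanishing Jacobian is a diffeomorphism [18]. Applying it in logarithmic variables proves the statement.

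Rescaling $Na_s$, or all the frequencies together, leaves the velocity ratios unchanged. The final shape therefore determines the frequency ratios even when the atom number is unknown, and Eq. (18) brackets them directly. For axially symmetric traps, the final axial-to-radial aspect ratio is a strictly increasing function of $\epsilon$ on $(0,\infty)$ and takes every positive value.

The interaction energy per atom in the trap is $2\mu/7$ [1]. Equation (5) gives the standard relation

$$
E_{\rm int}=\frac m{14}(v_1^2+v_2^2+v_3^2).
$$

Reference [6] uses the spherical expression $3m\bar v^2/14$ with the mean velocity $\bar v$. The variance of the three velocities is at most $(v_{\max}-v_{\min})^2/4$, so Eq. (1) yields

$$
0\le\frac{E_{\rm int}}{3m\bar v^2/14}-1\le\frac14\Big(\frac{\omega_{\max}}{\omega_{\min}}-1\Big)^2 .
$$

For the frequencies quoted above, the error caused by the asphericity is below $4\times10^{-4}$.

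## VI. Absence of a second algebraic integral

The spherical problem is solved by its energy integral, and the scale-invariant problems [7–9] by further algebraic integrals. We show that this method fails for the axially symmetric BEC. *Every algebraic first integral of the axially symmetric scaling equations is functionally dependent on the energy.* The argument is of Poincaré's perturbative type and uses Ziglin's reduction of leading terms [19].

Set $K=1$. Let $x$ and $z$ be the radial and axial radii, with velocities $\xi$ and $\zeta$. The time derivative is $D=D_0+\zeta\partial_z$ and the energy is $E=E_0+\zeta^2/2$, where

$$
D_0=\xi\,\partial_x+\frac{1}{x^3z}\partial_\xi+\frac1{x^2z^2}\partial_\zeta,\qquad E_0=\xi^2+\frac1{x^2z}.
$$

The coefficients of the minimal polynomial of an algebraic first integral are rational first integrals. It is therefore enough to exclude a rational function $G$ with $DG=0$ and $dG\wedge dE\ne0$.

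Assign the weights $(0,1,-2,3)$ to $(x,\xi,z,\zeta)$. Then $D_0$ raises the weight by 1 and $\zeta\partial_z$ raises it by 5. The terms $E_0$ and $\zeta^2/2$ have weights 2 and 6. Expand $G=G_n+G_{n+1}+\cdots$ in rational functions of increasing weight, with $G_n\neq0$. We obtain

$$
D_0G_n=0,\qquad D_0G_{n+4}=-\zeta\,\partial_zG_n. \tag{19}
$$

On the orbits of $D_0$, both $z$ and $E_0$ are constant, and

$$
x^2=E_0t^2+\frac1{zE_0},\qquad \zeta=\zeta_0+z^{-3/2}\arctan(E_0\sqrt z\,t).
$$

Continuing twice around the branch point $t=i/(E_0\sqrt z)$ restores $x$ and $\xi$ and shifts $\zeta$ by $2\pi z^{-3/2}$. So $G_n$ is periodic in $\zeta$. Being rational, it is independent of $\zeta$, and the first of Eqs. (19) gives $G_n=\Phi(z,E_0)$ locally.

If $\Phi_z\equiv0$, homogeneity gives $G_n=cE_0^{n/2}$, with $n$ even because $E_0$ is not the square of a rational function. We then replace $G$ by $G-cE^{n/2}$. This raises $n$ and leaves $dG\wedge dE$ unchanged. The lowest weight of this nonzero form is at least $n+2$, so the procedure terminates. We may thus assume $\Phi_z\not\equiv0$.

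On a generic orbit of $D_0$, the second of Eqs. (19) reads

$$
\frac{dG_{n+4}}{dt}=-\Phi_z\,\zeta+\Phi_{E_0}\,\zeta\frac{d\zeta}{dt},
$$

where $\Phi_z\ne0$ and $\Phi_{E_0}$ are constants. Integrate around a large circle in the complex $t$ plane that avoids the poles of $G_{n+4}$. The functions $x$, $\xi$ and $\zeta$ are single valued there, so the left side and the last term integrate to zero. But $\zeta=\text{const}-1/(z^2E_0t)+O(t^{-3})$, and hence $\oint\zeta\,dt\ne0$. This contradiction proves the statement. It does not exclude transcendental integrals, such as the final velocities themselves.

## VII. Conclusions

We have extended the exact analysis of TF expansion from the spherical trap to all harmonic traps. Each pair of unequal axes is inverted exactly once, and the ratio of the expansion velocities obeys the sharp bounds (1) at all times. The exact range of the final ratio is fixed by Eq. (11). For cigar-shaped traps, the spherical limit and the very elongated limit each provide a bound that is valid at every anisotropy. The final velocities determine the trap uniquely, although the axially symmetric equations have no second algebraic integral.

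These results hold within TF hydrodynamics. Corrections from the quantum pressure are not estimated here. Where they are small, Eqs. (1), (2) and (18) can be tested on time-of-flight data without integrating the scaling equations or calibrating the atom number.
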